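\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\galg}{\mathfrak g}
\newcommand{\kalg}{\mathfrak k}
\newcommand{\palg}{\mathfrak p}
\newcommand{\nalg}{\mathfrak n}
\newcommand{\ualg}{\mathfrak u}
\newcommand{\lalg}{\mathfrak l}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\RicB}{\Ric^{B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
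\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Harmonic Torsion of Homogeneous Solitons]
{Harmonic Torsion of Homogeneous Generalized Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that every expanding or steady generalized Ricci soliton on a
homogeneous space is algebraic and has harmonic torsion.  The sign
condition cannot be removed: we construct shrinking solitons with
non-harmonic torsion on infinitely many flag manifolds of symplectic
groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A Riemannian metric $g$ and a closed three-form $H$ evolve under the
generalized Ricci flow by
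\begin{equation*}
 \frac{\partial g}{\partial t}=-2\RicB,
 \qquad
 \frac{\partial H}{\partial t}=-dd^*H,
 \qquad
 \RicB=\Ric-\frac14H^2,
\end{equation*}
where $H^2(X,Y)=g(\iota_XH,\iota_YH)$; see \cite{GFS2021}.  Following
\cite{FLS2024}, we call $(M,g,H)$ a \emph{generalized Ricci soliton} if
\begin{equation}\label{eq:soliton}
 \RicB=\lambda g+\frac12\mathcal L_Xg,
 \qquad
 dd^*H=2\lambda H+\mathcal L_XH
\end{equation}
for some $\lambda\in\R$ and some vector field $X$.  The soliton is
expanding, steady or shrinking when $\lambda$ is negative, zero or
positive.  Its torsion $H$ is \emph{harmonic} if $d^*H=0$.

Fusi, Lafuente and Stanfield asked in \cite[Question~7.12]{FLS2024}
whether algebraic solitons on nilpotent Lie groups have harmonic torsion.
Here \emph{algebraic} means that $X$ comes from a symmetric derivation of
the Lie algebra.  Chen, Chen and Zhu proved that they do \cite{CCZ1}.  The
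result was extended to groups with positive semidefinite Killing form, in
\cite{FLS2026} for unimodular groups and in \cite{CCZ2} in general.  The
strongest version so far is \cite[Theorem~A]{CCZ3}, which covers algebraic
solitons with $\lambda\leq0$ on any Lie group and all algebraic solitons
on solvable groups.  For simply connected nilpotent groups, Cort\'es,
Dwivedi and Jetter \cite{CDJ2026} showed that every left-invariant soliton
is algebraic.

We consider arbitrary homogeneous spaces and arbitrary soliton vector
fields.  Let $M$ be connected, and let $G$ be the identity component of
the group of isometries preserving $H$.  The soliton is
\emph{homogeneous} if $G$ is transitive; nothing is assumed about $X$.  We
then write $M=G/K$ and $\galg=\kalg\oplus\palg$, where $\palg$ is the
orthogonal complement of $\kalg$ for the Killing form.  The action $\rho$
of endomorphisms on forms is recalled in \eqref{eq:rho}.

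\begin{theorem}\label{thm:main}
Let $(M,g,H)$ be a homogeneous generalized Ricci soliton.
\begin{enumerate}
\item If $\lambda\leq0$, then $H$ is harmonic.  Moreover, the soliton is
algebraic: some derivation $D_1$ of $\galg$ vanishes on $\kalg$, preserves
$\palg$ and satisfies
\begin{equation*}
 \RicB=\lambda\Id+D_1|_\palg,\qquad \rho(D_1|_\palg)H=2\lambda H.
\end{equation*}
If $\lambda=0$, then $\RicB=0$.
\item If $\lambda>0$ and $H\neq0$, then $g$ has positive scalar curvature.
\end{enumerate}
In particular, every left-invariant generalized Ricci soliton on a
solvable Lie group has harmonic torsion.
\end{theorem}

For $H=0$, the algebraicity statement is Jablonski's theorem
\cite{Jablonski2014}.  It is natural to ask whether harmonicity holds for
all homogeneous solitons.  Our second result shows that it does not.

\begin{theorem}\label{thm:shrinking}
Fix an integer $b\geq1$.  For all integers $a\geq a_0(b)$ and
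$c\geq c_0(a,b)$, the flag manifold
\begin{equation*}
 \mathrm{Sp}(a+b+c)/\bigl(\mathrm U(a)\times\mathrm U(b)\times
 \mathrm{Sp}(c)\bigr)
\end{equation*}
carries an invariant metric $g$ and an invariant two-form $\omega\neq0$
such that $H=d\omega$ satisfies
\begin{equation}\label{eq:shrinker}
 \Ric-\frac14H^2=g,\qquad d^*H=2\omega.
\end{equation}
Thus $(g,H)$ is a compact homogeneous shrinking soliton, with $\lambda=1$
and $X=0$, whose torsion is not harmonic.
\end{theorem}

Hence a soliton constant $\lambda$ forces the torsion of homogeneous
solitons to be harmonic if and only if $\lambda\leq0$.
Theorem~\ref{thm:shrinking} also disproves the assertion of
\cite[Theorem~1.1]{LiYe2024} that compact gradient shrinking solitons have
$H=0$; Remark~\ref{rem:LiYe} locates the gap in that proof.  Our examples
have nontrivial isotropy.  We do not decide whether a left-invariant
shrinking soliton on a Lie group can have non-harmonic torsion, a case
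also left open in \cite{CCZ3}.

In Section~\ref{sec:trace}, we rewrite \eqref{eq:soliton} in terms of one
endomorphism $\cF$ of $\palg\oplus\palg^*$.  Section~\ref{sec:weight}
proves a weight inequality.  Its construction is the one used for Lie
groups in \cite{CCZ3}, and goes back to \cite{BL2018,LL2014} when $H=0$.
In Section~\ref{sec:harmonicity}, we deduce that $\cF$ is normal.
Normality replaces both the symmetry assumption on the derivation and the
Hodge--Ricci inequality of \cite{CCZ1}, and leads to
Theorem~\ref{thm:main}.  Section~\ref{sec:examples}, which is independent
of Sections~\ref{sec:weight} and~\ref{sec:harmonicity}, proves
Theorem~\ref{thm:shrinking}.

\section{Homogeneous solitons and the trace identity}\label{sec:trace}

All inner products of tensors are full contractions.  For an endomorphism
$A$, we write $\Sym A=\frac12(A+A^t)$.  It acts on covariant tensors and
on brackets by
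\begin{equation}\label{eq:rho}
\begin{split}
 (\rho(A)\sigma)(X_1,\ldots,X_k)
 &=-\sum_r\sigma(X_1,\ldots,AX_r,\ldots,X_k),\\
 \theta(A)\mu&=A\mu-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).
\end{split}
\end{equation}

\subsection{The soliton equations at the origin}

Let $M=G/K$ be a homogeneous soliton and identify $\palg$ with $T_oM$.
Since $K$ is compact and $G$ acts effectively, the Killing form $B$ is
negative definite on $\kalg$.  The nilradical $\nalg$ lies in the kernel
of $B$, so $\nalg\subset\palg$.  We write $\ualg$ for its $g$-orthogonal
complement in $\palg$.

The following reduction is the analogue of \cite{Jablonski2015} for
$H\neq0$.  The resulting equations are those of a semi-algebraic soliton
\cite{FLS2024,Mucciante2026}.

\begin{lemma}\label{lem:semi-algebraic}
There is a derivation $D_0$ of $\galg$, preserving $\kalg$ and $\palg$,
such that
\begin{equation*}
 \RicB=\lambda\Id+\Sym(D_0|_\palg),\qquad
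 dd^*H=2\lambda H-\rho(D_0|_\palg)H.
\end{equation*}
\end{lemma}

\begin{proof}
Identify $\galg$ with the space of Killing fields preserving $H$.  After
subtracting such a field from $X$, we may assume $X(o)=0$.  By
\eqref{eq:soliton}, the tensors $\mathcal L_Xg$ and $\mathcal L_XH$ are
$G$-invariant.  For $V\in\galg$ we get
$\mathcal L_{[V,X]}g=\mathcal L_V\mathcal L_Xg-\mathcal L_X\mathcal L_Vg=0$,
and likewise for $H$.  Hence $D_0V=[V,X]$ defines a derivation of $\galg$.
It preserves $\kalg$ because $X(o)=0$, and it preserves $\palg$ because it
is skew for $B$.  At $o$, the operator $\mathcal L_X$ acts on covariant
tensors as $-\rho(D_0|_\palg)$.
\end{proof}

Let $\mu$ be the $\palg$-component of the bracket on $\palg$.  For
$Z\in\galg$, let $\ad_\palg Z$ be $\ad Z|_\palg$ followed by the
projection to $\palg$.  The character $\chi=\tr\ad$ vanishes on
$\kalg+\nalg+[\galg,\galg]$.  Its dual vector $U\in\palg$ therefore lies
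in $\ualg$, and it is fixed by $\Ad(K)$.  By
\cite[Corollary~7.38]{Besse1987},
\begin{equation*}
 \Ric=M_\mu-\frac12B-\Sym(\ad_\palg U),
\end{equation*}
where $B$ also denotes the Killing endomorphism of $\palg$ and
\begin{equation*}
 g(M_\mu Z,Z)=-\frac12|\ad_\palg Z|^2
 +\frac14\sum_{i,j}g(\mu(e_i,e_j),Z)^2.
\end{equation*}
Equivalently, $4\tr(M_\mu A)=\langle\theta(A)\mu,\mu\rangle$ for every
$A\in\mathfrak{gl}(\palg)$.

On invariant forms, $d$ is the operator $d_\mu$ given by the
Chevalley--Eilenberg formula for $\mu$.  Define a two-form $\eta$ by
$\langle\eta,\alpha\rangle=\frac13\langle H,d_\mu\alpha\rangle$ for all
$\alpha\in\Lambda^2\palg^*$.  Then
\begin{equation}\label{eq:codifferential}
 d^*H=\eta+\iota_UH.
\end{equation}
Indeed, all three forms are invariant.  For invariant $\alpha$, the number
$\langle\eta-d^*H,\alpha\rangle$ is the divergence of the invariant field
$V$ dual to $Z\mapsto\langle\iota_ZH,\alpha\rangle$, and
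$\operatorname{div}V=-g(U,V)$.

Regard $H$ as a closed form on $\galg$ with $\iota_\kalg H=0$.  If $Z$
centralizes $\kalg$, then $\ad Z$ preserves $\palg$, and Cartan's formula
gives
\begin{equation}\label{eq:Cartan}
 \theta(\ad_\palg Z)\mu=0,\qquad \rho(\ad_\palg Z)H=d_\mu\iota_ZH.
\end{equation}
Set
\begin{equation*}
 D=D_0+\ad U,\qquad F=\lambda\Id+D|_\palg,\qquad
 R=M_\mu-\frac12B-\frac14H^2.
\end{equation*}
Lemma~\ref{lem:semi-algebraic}, \eqref{eq:codifferential} and
\eqref{eq:Cartan} yield
\begin{equation}\label{eq:system}
 \Sym F=R,\qquad \theta(F)\mu=-\lambda\mu,\qquad
 \rho(F)H+d_\mu\eta=-\lambda H.
\end{equation}

\subsection{The trace identity}

Give $E=\palg\oplus\palg^*$ the inner product induced by $g$ and the
neutral form $q(X+\xi,Y+\zeta)=\xi(Y)+\zeta(X)$.  The Lie algebra $\so(E)$
of $q$ is closed under transposition.  The words symmetric, skew and
normal always refer to the positive inner product.  For
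$A\in\mathfrak{gl}(\palg)$ and $\alpha\in\Lambda^2\palg^*$, put
\begin{equation*}
 \bar A(X+\xi)=AX-\xi\circ A,\qquad \hat\alpha(X+\xi)=\iota_X\alpha.
\end{equation*}
The operators $\bar A$, $\hat\alpha$ and $\hat\alpha^t$ span $\so(E)$.  A
normal operator preserves the orthogonal complement of each invariant
subspace.  Applying this to $\palg^*$, we see that
\begin{equation}\label{eq:normal}
 \bar A+\hat\alpha\ \text{ is normal}\quad\Longrightarrow\quad\alpha=0.
\end{equation}

Define a three-form $\Omega=\Omega_{\mu,H}$ on $E$ by
\begin{equation*}
 \Omega(X_1+\xi_1,X_2+\xi_2,X_3+\xi_3)
 =H(X_1,X_2,X_3)+\sum_{\mathrm{cyc}}\xi_3(\mu(X_1,X_2)).
\end{equation*}
Then $|\Omega|^2=3|\mu|^2+|H|^2$, and substitution gives
\begin{equation}\label{eq:action}
 \rho(\bar A+\hat\alpha)\Omega_{\mu,H}
 =\Omega_{\theta(A)\mu,\ \rho(A)H-d_\mu\alpha}.
\end{equation}
Set
\begin{equation*}
 \cF=\bar F-\hat\eta,\qquad
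 \cR=\Sym\cF=\bar R-\Sym\hat\eta.
\end{equation*}
By \eqref{eq:system}, $\rho(\cF)\Omega=-\lambda\Omega$.

For $e\in E$, define $\ad_\Omega e\in\so(E)$ by
$q((\ad_\Omega e)\,\cdot,\cdot)=\iota_e\Omega$.  For $A\in\so(E)$,
\begin{equation}\label{eq:commutator}
 \rho(A)\Omega=c\,\Omega\quad\Longrightarrow\quad
 [A,\ad_\Omega e]=\ad_\Omega(Ae+ce).
\end{equation}
For $Z\in\galg$, set $A_Z=\overline{\ad_\palg Z}+\widehat{\iota_ZH}$.  This
operator equals $\ad_\Omega Z$ if $Z\in\palg$, and it is skew if
$Z\in\kalg$.  By \eqref{eq:Cartan} and \eqref{eq:action}, it annihilates
$\Omega$ whenever $Z$ centralizes $\kalg$.

Let $\cB$ be the endomorphism of $E$ equal to $B$ on $\palg$ and to zero
on $\palg^*$.  For Lie groups, \eqref{eq:trace} below is a form of
\cite[Theorem~3.1]{FLS2026}.

\begin{proposition}\label{prop:trace}
For all $A\in\so(E)$ and $Z\in\galg$,
\begin{align}
 \tr(\cR A)&=\frac16\langle\rho(A)\Omega,\Omega\rangle-\tr(\cB A),
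 \label{eq:trace}\\
 \langle\Sym A_U,\Sym A_Z\rangle&=-2g(RU,Z_\palg).\label{eq:Bochner}
\end{align}
Consequently,
\begin{equation}\label{eq:scalar}
 |\cR|^2=-\lambda\Bigl(\frac16|\Omega|^2+\tr B\Bigr),
 \qquad
 |\Sym A_U|^2=-2\lambda|U|^2.
\end{equation}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:trace} are unchanged when $A$ is transposed, so it
suffices to consider $\bar A$ and $\hat\alpha$.  We have
$\langle\rho(A)H,H\rangle=-3\tr(H^2A)$.  By \eqref{eq:action}, both sides
equal $2\tr(RA)$ in the first case and $-\frac12\langle\eta,\alpha\rangle$
in the second.

Both sides of \eqref{eq:Bochner} vanish for $Z\in\kalg$.  Let
$Z\in\palg$.  Since $U$ is orthogonal to the image of $\mu$, we have
$g(M_\mu U,Z)=-\frac12\langle\ad_\palg U,\ad_\palg Z\rangle$.  Since
$\ad U$ vanishes on $\kalg$ and preserves $\palg$, we have
$B(U,Z)=\tr(\ad_\palg U\ad_\palg Z)$.  Thus
\begin{equation*}
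 -2g(RU,Z)=2\langle\Sym\ad_\palg U,\Sym\ad_\palg Z\rangle
 +\frac12\langle\iota_UH,\iota_ZH\rangle,
\end{equation*}
which is \eqref{eq:Bochner}.

The derivation $D$ is skew for $B$, so $\tr(\cB\cF)=\lambda\tr B$.  Also
$g(DU,U)=\chi(DU)=\tr[D,\ad U]=0$, so $g(RU,U)=\lambda|U|^2$.  Taking
$A=\cF$ and $Z=U$ gives \eqref{eq:scalar}.
\end{proof}

\section{A weight inequality on the nilradical}\label{sec:weight}

Decompose $E=\ualg\oplus W\oplus\ualg^*$, where $W=\nalg\oplus\nalg^*$,
and let $\Omega_W$ be the restriction of $\Omega$ to $W$.  Through $q$, it
defines the cotangent Lie bracket of $\nalg$ twisted by the closed form
$H|_\nalg$.  This bracket is nilpotent, because $\nalg^*$ is an abelian
ideal on which $\nalg$ acts nilpotently.

For a symmetric operator $\gamma$, the \emph{filtration} of $\gamma$
consists of the sums of its eigenspaces with eigenvalues at least $t$, for
$t\in\R$.  We use the following part of the stratification theorem of
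Kirwan \cite{Kirwan1984} and Ness \cite{Ness1984}, in the real form proved
in \cite{BL2020,HSS2008}.  The operator $\gamma$ is the stratum label
divided by its squared norm.

\begin{theorem}\label{thm:GIT}
Let $v\in\Lambda^3W^*$ be nonzero, and suppose that the closure of its
orbit under the orthogonal group of $q|_W$ contains $0$.  Then there is a
nonzero symmetric $\gamma\in\so(W)$ with the following properties.
\begin{enumerate}
\item[(a)] $v=v_1+v'$, where $\rho(\gamma)v_1=v_1$ and $v'$ is a sum of
eigenvectors of $\rho(\gamma)$ with eigenvalues greater than $1$.
\item[(b)] $0\notin\overline{\mathsf H\cdot v_1}$, where $\mathsf H$ is
the connected group with Lie algebra
$\mathfrak h=\{A\in\so(W):[A,\gamma]=0,\ \tr(A\gamma)=0\}$.
\item[(c)] Every $A\in\so(W)$ with $\rho(A)v\in\R v$ preserves the
filtration of $\gamma$.
\end{enumerate}
\end{theorem}

Part~(3) of the next lemma follows the positivity argument of
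\cite{Lauret2003}; compare \cite[Section~3]{CCZ3}.

\begin{lemma}\label{lem:gamma}
There is a symmetric $\gamma\in\so(W)$ such that:
\begin{enumerate}
\item $\Omega_W$ is a sum of eigenvectors of $\rho(\gamma)$ with
eigenvalues at least $1$;
\item if $A\in\so(W)$ and $\rho(A)\Omega_W=c\,\Omega_W$, then $A$
preserves the filtration of $\gamma$ and $\tr(A\gamma)=c|\gamma|^2$;
\item all eigenvalues of $\gamma$ lie in $(-1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Omega_W=0$, take $\gamma=0$.  Otherwise Theorem~\ref{thm:GIT} applies
to $v=\Omega_W$, since $\rho(\overline{\Id})$ acts on its two components
by $-1$ and $-3$.  This gives (1) and the first claim of (2).

Let $A$ be as in (2), and let $A_0$ be its block diagonal part with
respect to $\gamma$.  Then $\rho(A_0)v_1=cv_1$.  Put
$c'=\tr(A\gamma)/|\gamma|^2$.  The element $A_0-c'\gamma$ of $\mathfrak h$
multiplies $v_1$ by $c-c'$, so $c=c'$ by (b).

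For (3), choose $v_0\neq0$ of least norm in
$\overline{\mathsf H\cdot v_1}$.  It defines a nilpotent Lie bracket,
being a limit of brackets isomorphic to that of $v$, and
$\rho(\gamma)v_0=v_0$.  With $\kappa=|v_0|^2/|\gamma|^2>0$, we have
\begin{equation}\label{eq:critical}
 \langle\rho(A)v_0,v_0\rangle=\kappa\tr(A\gamma),\qquad A\in\so(W).
\end{equation}
This is clear for $A=\gamma$.  Both sides vanish on $\mathfrak h$, by
minimality, and on the eigenspaces of $\ad\gamma$ with nonzero eigenvalue.

The spectrum of $\gamma$ is symmetric about zero.  Suppose that $e$ is a
unit eigenvector with eigenvalue $w\leq-1$, and put $A=\ad_{v_0}e$.  Then
$\rho(A)v_0=0$, and $[\gamma,A]=(1+w)A$ as in \eqref{eq:commutator}.  By
\eqref{eq:critical},
\begin{equation*}
 |\rho(A^t)v_0|^2=\langle\rho([A,A^t])v_0,v_0\rangle
 =\kappa(1+w)|A|^2\leq0.
\end{equation*}
So $A^t$ is a derivation.  It preserves each term of the lower central
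series, while $A$ maps each term into the next.  Hence $\tr(AA^t)=0$, that
is, $\iota_ev_0=0$.

Define $e'$ by $\langle e',\cdot\rangle=q(e,\cdot)$; it is a unit
eigenvector with eigenvalue $-w$.  Let $P\in\so(W)$ be the orthogonal
projection onto $\R e$ minus the one onto $\R e'$.  Then
\eqref{eq:critical} gives
$2\kappa w=\langle\rho(P)v_0,v_0\rangle=3|\iota_{e'}v_0|^2\geq0$, a
contradiction.
\end{proof}

Let $\beta\in\so(E)$ be equal to $-\Id$ on $\ualg$, to $\gamma$ on $W$,
and to $\Id$ on $\ualg^*$.

\begin{proposition}\label{prop:weight}
We have
\begin{equation}\label{eq:weight}
 \tr(\cR\beta)\geq\frac16|\Omega|^2+\tr B.
\end{equation}
If equality holds, then $\rho(\beta)\Omega=\Omega$,
$\mu(\ualg,\ualg)\subset\ualg$ and $H(\ualg,\ualg,\palg)=0$.
\end{proposition}

\begin{proof}
Let $e_1,e_2,e_3$ be eigenvectors of $\beta$ with eigenvalues
$w_1,w_2,w_3$ and $\Omega(e_1,e_2,e_3)\neq0$.  We claim that
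$w_1+w_2+w_3\leq-1$.

If one vector lies in $\ualg^*$, the other two lie in $\ualg$, because
$\nalg$ is an ideal.  The sum is then $-1$.  So assume that all three lie
in $\ualg$ or $W$.  If none lies in $\ualg$, use
Lemma~\ref{lem:gamma}(1).  If at least two do, the sum is strictly less
than $-1$ by Lemma~\ref{lem:gamma}(3).

It remains to consider $e_1=Z\in\ualg$ and $e_2,e_3\in W$.  Then
$\Omega(Z,e_2,e_3)=q(Ae_2,e_3)$, where
$A=\overline{\ad Z|_\nalg}+\widehat{\iota_ZH|_\nalg}\in\so(W)$.  Since
$\ad Z$ is a derivation of $\nalg$ and $dH=0$, Cartan's formula and
\eqref{eq:action} give $\rho(A)\Omega_W=0$.  Thus $A$ preserves the
filtration of $\gamma$, which forces $w_2+w_3\leq0$.  This proves the
claim.

It follows that $\langle\rho(\beta)\Omega,\Omega\rangle\geq|\Omega|^2$.
As $B$ vanishes on $\nalg$, we also have $\tr(\cB\beta)=-\tr B$.  Now
\eqref{eq:trace} gives \eqref{eq:weight}.  Equality means that the sum is
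$-1$ in every case, so $\rho(\beta)\Omega=\Omega$ and
$\Omega(\ualg,\ualg,\ualg\oplus W)=0$.
\end{proof}

\section{Harmonic torsion and algebraicity}\label{sec:harmonicity}

We treat the two terms of \eqref{eq:codifferential} separately.  In the
expanding case, replacing $(g,H)$ by $(|\lambda|g,|\lambda|H)$ allows us to
assume $\lambda=-1$.

\begin{proposition}\label{prop:normal}
If $\lambda=-1$, then $\cR=\beta$, equality holds in \eqref{eq:weight},
and $\cF$ is normal.  In particular, $\eta=0$.
\end{proposition}

\begin{proof}
Since $D$ preserves $\nalg$, the operator $\cF$ preserves $\ualg^*$ and
$W\oplus\ualg^*$.  On the quotient $W$ it induces
$\cF_W=\overline{F|_\nalg}-\widehat{\eta|_\nalg}$.  Restricting
\eqref{eq:system} to $\nalg$ gives $\rho(\cF_W)\Omega_W=\Omega_W$.  By
Lemma~\ref{lem:gamma}, $\cF$ preserves the filtration of $\beta$ and
$\tr(\cF_W\gamma)=|\gamma|^2$.

A derivation maps the radical into the nilradical and is traceless on the
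semisimple quotient.  Thus $D$ is traceless on $\galg/\nalg$.  It is also
traceless on $\kalg$, where it is skew for the definite form $B$.  Hence
$F$ has trace $-\dim\ualg$ on $\palg/\nalg$, and
\begin{equation*}
 \tr(\cR\beta)=\tr(\cF\beta)=|\gamma|^2+2\dim\ualg=|\beta|^2.
\end{equation*}
By \eqref{eq:scalar} and \eqref{eq:weight},
$|\cR|^2\leq\tr(\cR\beta)$.  Therefore
\begin{equation*}
 |\cR-\beta|^2=|\cR|^2-\tr(\cR\beta)\leq0.
\end{equation*}
So $\cR=\beta$, and \eqref{eq:weight} is an equality.  The operator
$\cF-\beta$ is now skew and preserves the filtration of $\beta$.  It
therefore commutes with $\beta$, so $\cF$ is normal.  By
\eqref{eq:normal}, $\eta=0$.
\end{proof}

The splitting of $U$ used next is modelled on the case $H=0$ in
\cite{Jablonski2014}.

\begin{proposition}\label{prop:mean-curvature}
If $\lambda=-1$, then $\iota_UH=0$.  Moreover, there is $Z\in\galg$
centralizing $\kalg$ such that $\iota_ZH=0$, the operator $\ad_\palg Z$ is
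normal, and $\Sym\ad_\palg U=\Sym\ad_\palg Z$.
\end{proposition}

\begin{proof}
By the equality case of Proposition~\ref{prop:weight},
$\lalg=\kalg\oplus\ualg$ is a subalgebra.  It is isomorphic to
$\galg/\nalg$, hence reductive.  Write $U=Z+V$, with $Z$ central in
$\lalg$ and $V\in[\lalg,\lalg]$.

The operator $A_Z$ annihilates $\Omega$.  It vanishes on $\ualg$, because
$[Z,\ualg]=0$ and $H(\ualg,\ualg,\palg)=0$, and on $\ualg^*$, because
$[Z,\palg]\subset\nalg$.  Since $A_Z\in\so(E)$, both $A_Z$ and $A_Z^t$ are
supported on $W$.  Furthermore $A_Z$ commutes with $\beta=\bar R$.  For
$A_{Z_\kalg}$ this follows from the $K$-invariance of $R$, and for
$A_{Z_\palg}$ from \eqref{eq:commutator}, as $\beta Z_\palg=-Z_\palg$.
Thus $[A_Z,A_Z^t]$ is orthogonal to $\cR$ and to $\cB$, and
\eqref{eq:trace} gives $\rho(A_Z^t)\Omega=0$.

Both $A_Z$ and $A_Z^t$ annihilate $\Omega$ and $Z_\palg$.  By
\eqref{eq:commutator}, both commute with $A_{Z_\palg}$.  Then $A_Z$
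commutes with the skew operator $A_{Z_\kalg}=A_Z-A_{Z_\palg}$, and so does
its transpose.  Hence $A_Z$ is normal, and $\iota_ZH=0$ by
\eqref{eq:normal}.

The symmetric part of the normal operator $\ad Z|_\nalg$ is a polynomial
in $\ad Z|_\nalg$, so it commutes with $\ad\lalg|_\nalg$.  Since $V$ is a
sum of commutators in $\lalg$,
\begin{equation*}
 \langle\Sym A_Z,\Sym A_V\rangle
 =2\tr\bigl(\Sym(\ad Z|_\nalg)\,\ad V|_\nalg\bigr)=0.
\end{equation*}
On the other hand, $RU=-U$, so \eqref{eq:Bochner} gives
$\langle\Sym A_U,\Sym A_V\rangle=2\chi(V)=0$.  Subtracting, we obtain
$\Sym A_V=0$.  This says that $\iota_VH=0$ and that $\ad_\palg V$ is skew.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\lambda\geq0$.  By \eqref{eq:scalar}, $\Sym A_U=0$,
so $|U|^2=\tr\ad_\palg U=0$.  Then $R=\RicB$ and $\eta=d^*H$, and the
first identity in \eqref{eq:scalar} reads
\begin{equation*}
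 2|\RicB|^2+\frac12|d^*H|^2=2\lambda\Bigl(\scal-\frac1{12}|H|^2\Bigr).
\end{equation*}
This proves (2).  It also proves (1) for $\lambda=0$, with $D_1=0$.

Let $\lambda=-1$.  Propositions~\ref{prop:normal}
and~\ref{prop:mean-curvature}, together with \eqref{eq:codifferential},
give $d^*H=0$.  Equip $\galg$ with the inner product $-B|_\kalg\oplus g$.
The derivations $D$ and $\ad Z$ preserve $\kalg$ and $\palg$, and are skew
on $\kalg$ and normal on $\palg$.  By \eqref{eq:system} and
\eqref{eq:Cartan},
\begin{equation*}
 \rho(D|_\palg)H=2\lambda H,\qquad \rho(\ad_\palg Z)H=0.
\end{equation*}
A normal endomorphism acts normally on tensors, so an eigenvector with
real eigenvalue is also an eigenvector of the transpose, with the same
eigenvalue.  Apply this to the bracket of $\galg$ and to $H$.  We find
that $D_1=\Sym D-\Sym\ad Z$ is a derivation vanishing on $\kalg$, with
$\rho(D_1|_\palg)H=2\lambda H$.  Finally,
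\begin{equation*}
 \RicB=R-\Sym\ad_\palg U=\lambda\Id+D_1|_\palg.
\end{equation*}

The last assertion follows from (1) and (2), since left-invariant metrics
on solvable groups have $\scal\leq0$ \cite[Theorem~3.1]{Milnor1976}.
\end{proof}

\begin{remark}
The maximality of $G$ enters only through
Lemma~\ref{lem:semi-algebraic}.  The proof therefore shows that a
semi-algebraic soliton with $\lambda\leq0$ on a Lie group is algebraic
with respect to that same group.
\end{remark}

\section{Shrinking examples}\label{sec:examples}

In this section $G=\mathrm{Sp}(a+b+c)$ and
$K=\mathrm U(a)\times\mathrm U(b)\times\mathrm{Sp}(c)$.  We reduce
\eqref{eq:shrinker} to six complex equations and solve them by two
applications of the implicit function theorem, first in $a$ and then in
$c$.

\subsection{The equations on the flag manifold}

The weights of the standard representation are $\pm\epsilon_k$.  Let $Q$
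be the invariant inner product on $\galg$ for which the $\epsilon_k$ are
orthonormal.  Choose root vectors with $\overline{E_\alpha}=E_{-\alpha}$
and $Q(E_\alpha,E_{-\alpha})=1$.  For roots with $\alpha+\phi+\psi=0$, put
$N_{\alpha\phi\psi}=Q([E_\alpha,E_\phi],E_\psi)$.  The root string formula
gives $|N_{\alpha\phi\psi}|^2=1$ if all three roots are short, and
$|N_{\alpha\phi\psi}|^2=2$ otherwise.

Let $\Phi$ be the set of roots of $G$ that are not roots of $K$.  An
invariant metric $g$ and an invariant two-form $\omega$ are given by
\begin{equation*}
 g(E_\alpha,E_{-\alpha})=x_\alpha>0,\qquad
 \omega(E_\alpha,E_{-\alpha})=\ii\,y_\alpha,\qquad\alpha\in\Phi,
\end{equation*}
where $z_\alpha=x_\alpha+\ii\,y_\alpha$ satisfies
$z_{-\alpha}=\bar z_\alpha$ and depends only on the restriction of
$\alpha$ to the center of $\kalg$.  The only nonzero components of
$H=d\omega$ are
\begin{equation*}
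 H(E_\alpha,E_\phi,E_\psi)=\ii\,N_{\alpha\phi\psi}\,h,\qquad
 h=y_\alpha+y_\phi+y_\psi,\qquad\alpha+\phi+\psi=0.
\end{equation*}
Let $\sum'$ denote the sum over unordered pairs $\{\phi,\psi\}\subset\Phi$
with $\alpha+\phi+\psi=0$, weighted by $|N_{\alpha\phi\psi}|^2$.  Then
\begin{align*}
 \Ric(E_\alpha,E_{-\alpha})
 &=\kappa_\alpha+\frac12{\sum}'\,
 \frac{x_\alpha^2-(x_\phi-x_\psi)^2}{x_\phi x_\psi},\\
 H^2(E_\alpha,E_{-\alpha})&=2{\sum}'\frac{h^2}{x_\phi x_\psi},
 \qquad
 (d^*H)(E_\alpha,E_{-\alpha})=2\ii\,{\sum}'\frac{x_\alpha h}{x_\phi x_\psi}.
\end{align*}
Here $\kappa_\alpha$ is $|\alpha|^2$ plus the sum of
$|N_{\alpha\phi\psi}|^2$ over the pairs in which $\phi$ is a root of $K$.
The first formula is the standard one for flag manifolds
\cite{Arv1993}.  The second is a direct contraction, and the third follows
from $\langle d^*H,\omega'\rangle=\frac13\langle H,d\omega'\rangle$.  Thus
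\eqref{eq:shrinker} is equivalent to
\begin{equation}\label{eq:root-system}
 z_\alpha=\kappa_\alpha+\frac12{\sum}'\,
 \frac{(x_\alpha+\ii\,h)^2-(x_\phi-x_\psi)^2}{x_\phi x_\psi}.
\end{equation}

Divide the weights into five classes.  The class $\pm1$ consists of the
$\pm\epsilon_k$ with $k\leq a$, the class $\pm2$ of the $\pm\epsilon_k$
with $a<k\leq a+b$, and the class $0$ of the rest.  Their sizes are
$n_{\pm1}=a$, $n_{\pm2}=b$ and $n_0=2c$.  A root in $\Phi$ is a difference
$\varpi-\varpi'$ of weights in distinct classes $i$ and $j$.  We write
$z_{ij}$ for its coefficient, so that
\begin{equation*}
 z_{ji}=\bar z_{ij},\qquad z_{-j,-i}=z_{ij}.
\end{equation*}
There are six independent unknowns, one for each irreducible isotropy
summand: $z_{12}$, $z_{1,-2}$, $z_{1,-1}$, $z_{2,-2}$, $z_{10}$ and
$z_{20}$.

The decompositions of $\varpi-\varpi'$ into two roots are
$(\varpi-\varpi'')+(\varpi''-\varpi')$.  For a short root, $|N|^2=2$
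exactly when $\varpi''\in\{-\varpi,-\varpi'\}$.  For a long root,
$|N|^2=2$ always, but $\pm\varpi''$ give the same pair.  Put
\begin{equation*}
 n_{ij}^k=
 \begin{cases}
 n_k+1,&k\in\{-i,-j\},\\
 n_k,&\text{otherwise}.
 \end{cases}
\end{equation*}
Counting in this way, with a long root when $j=-i$, we get
$\kappa_{ij}=n_{ij}^i+n_{ij}^j$, and \eqref{eq:root-system} becomes
\begin{equation}\label{eq:flag-system}
 z_{ij}=n_{ij}^i+n_{ij}^j+\sum_{k\neq i,j}n_{ij}^k\,
 \frac{(z_{ij}+z_{jk}-z_{ik})(z_{ij}+z_{ki}-z_{kj})}{2x_{ik}x_{jk}}.
\end{equation}

\subsection{The limit system}

From now on $i,j,k\in\{\pm1,\pm2\}$.  Set $\tau=(2c)^{-1/2}$ and
\begin{equation*}
 z_{i0}=\tau^{-2}+\tau^{-1}w_i,\qquad w_{-i}=\bar w_i.
\end{equation*}
In the equation for $z_{ij}$, the class $0$ contributes
\begin{equation*}
 \frac{(\tau z_{ij}+w_j-w_i)(\tau z_{ij}+\bar w_i-\bar w_j)}
 {2(1+\tau\re w_i)(1+\tau\re w_j)}.
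\end{equation*}
The equation for $z_{i0}$, multiplied by $\tau$, is
\begin{equation*}
 w_i=\tau(n_i+1)+\sum_{k\neq i}n_{i0}^k\,
 \frac{\bigl(2+\tau(w_i+\bar w_k)-\tau^2z_{ik}\bigr)(w_i-w_k+\tau z_{ki})}
 {2x_{ik}(1+\tau\re w_k)}.
\end{equation*}
So the system depends smoothly on $\tau$ near $0$.  At $\tau=0$ it reads
\begin{equation}\label{eq:limit}
\begin{split}
 z_{ij}+\frac12|w_i-w_j|^2
 &=n_{ij}^i+n_{ij}^j+\sum_{k\neq i,j}n_{ij}^k\,
 \frac{(z_{ij}+z_{jk}-z_{ik})(z_{ij}+z_{ki}-z_{kj})}{2x_{ik}x_{jk}},\\
 w_i&=\sum_{k\neq i}n_{i0}^k\,\frac{w_i-w_k}{x_{ik}}.
\end{split}
\end{equation}
These are twelve real equations in twelve real unknowns.

\begin{proposition}\label{prop:limit}
Fix $b\geq1$.  For all sufficiently large $a$, the system \eqref{eq:limit}
has a solution with all $x_{ij}>0$ and $\im w_1\neq0$ at which its
Jacobian is invertible.
\end{proposition}

\begin{proof}
We look for a solution with real $z_{ij}$ and $w_i=\sqrt{-2}\,\zeta_i$,
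$\zeta_i\in\R$.  At such a point the imaginary parts of the first
equations and the real parts of the second vanish.  The Jacobian there is
block diagonal, with blocks for the variables $(x_{ij},\zeta_i)$,
$(\re w_i)$ and $(y_{ij})$.  Write
\begin{gather*}
 p=x_{12},\qquad r=x_{1,-2},\qquad s=x_{1,-1},\qquad t=x_{2,-2},
 \qquad a'=a+1,\qquad b'=b+1,\\
 m=\frac{p+r}2,\qquad u=r-p,\qquad \Pi=pr=m^2-\frac{u^2}4.
\end{gather*}

\emph{The variables $(x_{ij},\zeta_i)$.}  The equations for $p$ and $r$
are
\begin{align*}
 p+(\zeta_1-\zeta_2)^2
 &=a+b+\frac{a'(2m-s)(s-u)}{2rs}+\frac{b'(2m-t)(t-u)}{2rt},\\
 r+(\zeta_1+\zeta_2)^2
 &=a+b+\frac{a'(2m-s)(s+u)}{2ps}+\frac{b'(2m-t)(t+u)}{2pt}.
\end{align*}
Assume $u\zeta_1\neq0$.  Take half the sum of these equations, and their
difference divided by $u$.  Together with the equations for $s$, $t$,
$\zeta_1$ and $\zeta_2$, the last two multiplied by $s/\zeta_1$ and
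$1/(u\zeta_1)$, we obtain
\begin{equation}\label{eq:six}
\begin{split}
 m+\zeta_1^2+\zeta_2^2
 &=a+b+\frac{a'(2m-s)(2ms+u^2)}{4s\Pi}+\frac{b'(2m-t)(2mt+u^2)}{4t\Pi},\\
 1+\frac{4\zeta_1\zeta_2}u
 &=\frac{a'(4m^2-s^2)}{2s\Pi}+\frac{b'(4m^2-t^2)}{2t\Pi},\\
 s+4\zeta_1^2&=2a'+\frac{b(s^2-u^2)}\Pi,\\
 t+4\zeta_2^2&=2b'+\frac{a(t^2-u^2)}\Pi,\\
 s-2a'&=\frac{bs}\Pi\Bigl(2m-\frac{u\zeta_2}{\zeta_1}\Bigr),\\
 \Bigl(1-\frac{2b'}t\Bigr)\frac{\zeta_2}{u\zeta_1}
 &=\frac a\Pi\Bigl(\frac{2m\zeta_2}{u\zeta_1}-1\Bigr).
\end{split}
\end{equation}
Put $\varepsilon=1/a$, and introduce unknowns $(S,T,\delta,u,\sigma,\nu)$
by
\begin{equation*}
 s=2a'+4b+\varepsilon S,\quad t=2b'+\varepsilon T,\quad 2m=s+\delta,\quad
 \zeta_1^2=\varepsilon\sigma,\quad \zeta_2=\varepsilon\nu u\zeta_1.
\end{equation*}
Then $m=a'+2b+\frac12\delta+\frac12\varepsilon S$ and
$\Pi=m^2(1+O(\varepsilon^2))$.  Up to $O(\varepsilon^2)$, the two fractions
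on the right of the first equation in \eqref{eq:six} are
\begin{equation*}
 \frac\delta2-\varepsilon\Bigl(b\delta+\frac{\delta^2}4\Bigr)
 \qquad\text{and}\qquad
 b'-\frac\varepsilon4(4b'^2-u^2),
\end{equation*}
and those on the right of the second are $\varepsilon\delta$ and
$1-\varepsilon T/(2b')$.  Up to the same order,
$(s^2-u^2)/\Pi=4-4\varepsilon\delta$, and the right-hand side of the fifth
equation is $4b-2\varepsilon b\delta$.

In each equation of \eqref{eq:six}, the difference of the two sides is
thus a rational function that is regular and vanishes at $\varepsilon=0$.
Dividing by $\varepsilon$ gives a system that is smooth in $\varepsilon$.
At $\varepsilon=0$ it is, in the same order,
\begin{gather*}
 \frac S2+\sigma=-b\delta-\frac{\delta^2}4-\frac{4b'^2-u^2}4,
 \qquad T=2b'\delta,\qquad S+4\sigma=-4b\delta,\\
 T=4b'^2-u^2,\qquad S=-2b\delta,\qquad 2\nu=1.
\end{gather*}
The last five equations determine $S$, $T$, $\sigma$, $u^2$ and $\nu$ as
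functions of $\delta$; in particular $\sigma=-b\delta/2$.  The first then
becomes $\delta(\delta+2)=0$.  The root $\delta=-2$ gives
\begin{equation}\label{eq:solution}
 S=4b,\qquad T=-4b',\qquad \sigma=b,\qquad
 u=2\sqrt{b'(b'+1)},\qquad \nu=\frac12.
\end{equation}
This solution is nondegenerate, since the root is simple and $u\neq0$.
By the implicit function theorem it persists for small $\varepsilon$.  As
$\sigma>0$, we may take $\zeta_1=\sqrt{\varepsilon\sigma}>0$, and
$p,r,s,t$ are positive for large $a$.  For $\varepsilon>0$ our changes of
variables and of equations are locally invertible.  The first block of the
Jacobian is therefore invertible.

\emph{The variables $v_i=\re w_i$.}  Since $v_{-i}=v_i$, the linearized
equations are
\begin{equation*}
 v_1=\frac{2mb}\Pi(v_1-v_2),\qquad v_2=\frac{2ma}\Pi(v_2-v_1).
\end{equation*}
A nonzero solution requires $2m(a+b)/\Pi=1$.  This quantity tends to $2$
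as $a\to\infty$.

\emph{The variables $y_{ij}$.}  Put $h_1=y_{12}+y_{1,-2}-y_{1,-1}$ and
$h_2=y_{12}+y_{2,-2}-y_{1,-2}$.  The linearized equations are
\begin{gather*}
 y_{12}=\frac pr\Bigl(\frac{a'h_1}s+\frac{b'h_2}t\Bigr),\qquad
 y_{1,-2}=\frac rp\Bigl(\frac{a'h_1}s-\frac{b'h_2}t\Bigr),\\
 y_{1,-1}=-\frac{2bs\,h_1}\Pi,\qquad
 y_{2,-2}=\frac{2at\,h_2}\Pi.
\end{gather*}
Substituting them into the definitions of $h_1$ and $h_2$ shows that
$(h_1,h_2)$ lies in the kernel of
\begin{equation*}
 \begin{pmatrix}
 a'(p^2+r^2)/s+2bs-\Pi&-2mub'/t\\
 -2mua'/s&b'(p^2+r^2)/t+2at-\Pi
 \end{pmatrix}.
\end{equation*}
We have $p^2+r^2=2m^2+u^2/2$.  By \eqref{eq:solution}, also
$2a'/s=1-2b\varepsilon+O(\varepsilon^2)$ and
$2b'/t=1+2\varepsilon+O(\varepsilon^2)$.  After division by $a$, the matrix
therefore converges to
\begin{equation*}
 \begin{pmatrix}2b&-u\\-u&4b+6\end{pmatrix}.
\end{equation*}
Its determinant is $2b(4b+6)-4(b+1)(b+2)=4(b^2-2)$, which is nonzero for
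every integer $b$.  For large $a$ we conclude that $h_1=h_2=0$, and hence
that all $y_{ij}$ vanish.  So all three blocks are invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrinking}]
Fix $a$ and $b$ as in Proposition~\ref{prop:limit}.  By the implicit
function theorem, the solution found there persists for all small $\tau$,
in particular for $\tau=(2c)^{-1/2}$ with $c$ a large integer.  This gives
a solution of \eqref{eq:flag-system} in which all real parts are positive
and $y_{10}=\tau^{-1}\im w_1\neq0$.  The corresponding $g$ and
$\omega\neq0$ satisfy \eqref{eq:shrinker}.  Applying $d$ to the second
equation gives $dd^*H=2H$, so \eqref{eq:soliton} holds with $\lambda=1$
and $X=0$.  Finally, $d^*H=2\omega\neq0$.
\end{proof}

\begin{remark}
The other root, $\delta=0$, has $\sigma=0$ and corresponds to the
K\"ahler--Einstein metric of
$\mathrm{Sp}(a+b)/(\mathrm U(a)\times\mathrm U(b))$.  The root used above
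is $\delta=-2(b'-b)$.  The positivity of $\sigma$ thus comes from the
extra $1$ in $n_{ij}^k$, that is, from the long roots of the symplectic
group.
\end{remark}

\begin{remark}\label{rem:LiYe}
Our solitons are of gradient type, with constant potential $f$, so they
contradict \cite[Theorem~1.1]{LiYe2024}.  The proof given there takes
$\lambda=\frac12$ in our notation and derives from the entropy formula
that
\begin{equation*}
 \int_M\Bigl(\frac12|d^*H+\iota_{\nabla f}H|^2-\frac16|H|^2\Bigr)e^{-f}=0.
\end{equation*}
It then integrates by parts to replace
$\int|d^*H+\iota_{\nabla f}H|^2e^{-f}$ with $\int|H|^2e^{-f}$.  The norms
in the entropy formula, however, are full contractions, and for these the
integration by parts gives $\frac13\int|H|^2e^{-f}$.  The two terms then
cancel, and the identity places no restriction on $H$.
\end{remark}

\end{document}
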